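\documentclass[reqno,oneside,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{times,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\def\C{\mathbf{C}}
\def\Z{\mathbf{Z}}
\def\ii{{\sf{i}}}
\def\htop{{\mathrm{h_{top}}}}
\def\hpol{{\mathrm{h_{pol}}}}
\def\Cov{\mathrm{Cov}}
\def\dist{\mathrm{dist}}

\numberwithin{equation}{section}

\begin{document}

\setlength{\baselineskip}{0.54cm}

\title[Polynomial entropy without Yomdin's theorem]
{Polynomial entropy of automorphisms of compact K\"ahler manifolds, without Yomdin's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cantat and Paris-Romaskevich proved that an automorphism of a compact K\"ahler manifold with zero topological entropy has finite polynomial entropy, and they gave three cohomological bounds for it. We give a short, self-contained proof of their theorem. The deep ingredient of the earlier proofs, Yomdin's theorem with its semi-algebraic parametrizations, is replaced by one explicit plurisubharmonic function and Stokes' formula. As a by-product, we get an elementary proof of the Gromov--Yomdin theorem.
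\end{abstract}

\maketitle

\section{Introduction}

\subsection{Automorphisms and entropy}
Let $X$ be a compact, connected K\"ahler manifold of dimension $k\geq 1$, with a K\"ahler form $\kappa$ and the associated distance $\dist$. Let $f\colon X\to X$ be a holomorphic map; it is an {\bf automorphism} if it has a holomorphic inverse. The {\bf Bowen ball} of center $x$, radius $\varepsilon$ and order $n\geq 1$ is the open set
\begin{equation}
B_n(x,\varepsilon)=\{y\in X\; ;\; \dist(f^j(x),f^j(y))<\varepsilon \ \text{ for } 0\leq j<n\}.
\end{equation}
Write $\Cov_\varepsilon(n)$ for the least number of such balls needed to cover $X$. The {\bf topological entropy} and the {\bf polynomial entropy} of $f$ are
\begin{equation}
\begin{split}
\htop(f)&=\lim_{\varepsilon\to 0}\limsup_{n\to\infty}\frac{\log \Cov_\varepsilon(n)}{n},\\
\hpol(f)&=\lim_{\varepsilon\to 0}\limsup_{n\to\infty}\frac{\log \Cov_\varepsilon(n)}{\log n}.
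\end{split}
\end{equation}
Cantat and Paris-Romaskevich showed in \cite[Theorem 2.1]{CPR} that an automorphism with $\htop(f)=0$ has finite polynomial entropy, and they bounded $\hpol(f)$ by means of the cohomology of $X$; for instance, $\hpol(f)\leq k\, b_2(X)$. The full statement is Theorem~\ref{thm:main} below. Our purpose is to give a simpler proof of it.

\subsection{Earlier proofs}
The proof in \cite{CPR} is a cohomological computation that rests on two quoted results. One is Gromov's lower bound for the density of the iterated graphs of $f$ in $X^n$, which comes from the theory of minimal submanifolds \cite{Gromov}. The other is Yomdin's theorem \cite{Yomdin}. This is where the hypothesis $\htop(f)=0$ enters, and the finiteness of $\hpol(f)$ depends on it. It is by far the hardest step: it requires the algebraic lemma of Yomdin and Gromov on ${\mathcal C}^r$-parametrizations of semi-algebraic sets (see \cite{Gromov:Bourbaki, Burguet}, and \cite{BN} for a streamlined proof), followed by an inductive reparametrization along orbits.

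The cohomological part has since been sharpened by Lin, Oguiso and Zhang \cite{LOZ} and by Hu and Jiang \cite{HJ1,HJ2}. To apply these results to an automorphism of zero topological entropy, one still goes through the theorems of Gromov and Yomdin.

\subsection{A plurisubharmonic extension}
We use neither of these theorems. Everything follows from a two-sided estimate for the volume of a Bowen ball (Theorem~\ref{thm:balls}), whose proof needs only Stokes' formula, Sard's theorem and the first properties of plurisubharmonic ({\bf psh}) functions. Kronecker's lemma and the reduction to a unipotent action are not needed either.

The new point is Lemma~\ref{lem:extension}. On a small Bowen ball of order $n$, the form $\sum_{j<n}(f^j)^*\kappa$ is comparable to $dd^c\rho$ for an obvious function $\rho$. We show that $\delta^n\rho/n$, with $\delta<1$ as close to $1$ as we wish, extends to a psh function with values in $[0,1]$ on a ball of {\sl fixed} size. This bounds the volume from above.

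Upper bounds of this kind are known consequences of the algebraic lemma; the closest statement is that of De Th\'elin, Gauthier and Vigny \cite[\S 2.2]{DGV}. Gluing psh functions by a maximum and comparing their masses by Stokes' formula are standard devices (see \cite{BT}), and potentials have been used before to bound volumes for endomorphisms of projective spaces (see the appendix of \cite{Dupont}). We have not found Lemma~\ref{lem:extension} in the literature. Two other steps are classical, and we include their few lines of proof: \S\ref{par:lower} is Lelong's monotonicity argument \cite{Lelong}, used as in \cite{Gromov} but in charts (compare \cite{DS:notes}), and \S\ref{par:cup} is the computation of \cite{CPR}, whose induction goes back to Dinh and Sibony \cite{DS}.

Section~\ref{sec:main} contains the whole proof. Section~\ref{sec:complements} gives two complements, on which the proof does not depend.

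\section{Upper bound on the polynomial entropy}\label{sec:main}

Fix a norm on $H^*(X;\C)$. Denote by $\lambda(f)$ the spectral radius of $f^*$ on this space, and by $f^*_j$ the restriction of $f^*$ to $H^{j,j}(X;\C)$. When $f$ is an automorphism, its {\bf polynomial growth rates} and their sum are
\begin{equation}
s_j(f)=\lim_{n\to\infty}\frac{\log\Vert (f^n)^*_j\Vert}{\log n},
\qquad
s(f)=\sum_{j=0}^k s_j(f).
\end{equation}

\begin{thm}[Cantat and Paris-Romaskevich]\label{thm:main}
Let $f$ be an automorphism of a compact K\"ahler manifold $X$ of dimension $k$, with $\htop(f)=0$. Then the $s_j(f)$ are non-negative integers, and
\[
\hpol(f)\leq \min\big\{\, k+s(f),\ \ k\,(s_1(f)+1),\ \ k\, b_2(X)\,\big\}<+\infty .
\]
\end{thm}

\subsection{Volumes of Bowen balls}
In this paragraph, $f\colon X\to X$ is any holomorphic map. Set
\begin{equation}
\kappa_n=\sum_{j=0}^{n-1}(f^j)^*\kappa \quad\text{ and }\quad V(n)=\int_X\kappa_n^k .
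\end{equation}
Up to the factor $k!$, the number $V(n)$ is the volume of the {\bf iterated graph} $\{(x,f(x),\ldots,f^{n-1}(x))\}\subset X^n$.

\begin{thm}\label{thm:balls}
There is a constant $c\geq 1$ with the following property. For every $\delta\in(0,1)$ there exists $\varepsilon_0>0$ such that
\[
\left(\frac{\varepsilon}{c}\right)^{2k}\;\leq\; \int_{B_n(x,\varepsilon)}\kappa_n^k\;\leq\; \left(\frac{c\,n}{\delta^{n}}\right)^k
\]
for all $\varepsilon\in(0,\varepsilon_0]$, all $x\in X$ and all $n\geq 1$.
\end{thm}

We normalize $d^c$ so that $dd^c=\frac{\ii}{2\pi}\partial\overline{\partial}$; then $(dd^c\vert z\vert^2)^k$ has mass $1$ on the unit ball of $\C^k$. Recall that $\vert F\vert^2$ and $\log\vert F\vert^2$ are psh for every holomorphic map $F$ with values in some $\C^N$. Being psh is a local property, preserved by finite maxima and by convolution with a non-negative kernel.

\subsubsection{Charts along an orbit}
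Cover $X$ by finitely many compact sets $K_i$, each contained in the domain of a holomorphic chart $\varphi_i$. Multiplying $\varphi_i$ by a large constant, we assume that its image contains the closed unit ball around every point of $\varphi_i(K_i)$. For $x\in X$, choose $i$ with $x\in K_i$, and set $z_x=\varphi_i-\varphi_i(x)$ and $U_x=\{\vert z_x\vert<1\}$. Define
\[
r(x,y)=\vert z_x(y)\vert^2 \ \text{ if } y\in U_x, \qquad r(x,y)=1 \ \text{ if } y\notin U_x .
\]
This is a continuous function of $y\in X$. By compactness, there is a constant $c\geq 1$, independent of $x$, such that
\begin{equation}\label{eq:dist}
c^{-1}\dist(x,y)^2\leq r(x,y)\leq c\,\dist(x,y)^2 \quad\text{ for all } y\in X,
\end{equation}
and such that $c^{-1}\kappa\leq dd^c\vert z_x\vert^2\leq c\,\kappa$ on $U_x$.

Now fix $x$ and $n$, and consider the following continuous functions on $X$:
\[
r_j(y)=r(f^j(x),f^j(y))\in[0,1], \qquad \rho=r_0+\cdots+r_{n-1}.
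\]
Since $f$ is Lipschitz, \eqref{eq:dist} provides a constant $L>1$, independent of $x$ and $j$, such that
\begin{equation}\label{eq:lip}
r_{j+1}\leq L\, r_j .
\end{equation}
On the open set $\{r_j<1\}$, the function $r_j$ is the squared norm of the holomorphic map $z_{f^j(x)}\circ f^j$. Hence, on the open set
\[
W=\{r_0<1,\ \ldots,\ r_{n-1}<1\}\subset U_x,
\]
we have $\rho=\vert F\vert^2$ for a holomorphic map $F=(z_x,\ldots)\colon W\to\C^{kn}$ vanishing at $x$, and
\begin{equation}\label{eq:compare}
c^{-1}\kappa_n\leq dd^c\rho\leq c\,\kappa_n \quad\text{ on } W.
\end{equation}

\subsubsection{The lower bound}\label{par:lower}
Let $t\in(0,1)$ be a regular value of $\rho$ on $W$; such values are dense by Sard's theorem. The set $\{\rho\leq t\}$ is a compact subset of $W$, and $d\rho$ restricts to $0$ on its boundary. So, Stokes' formula gives
\begin{equation}\label{eq:stokes}
t^{-k}\int_{\{\rho<t\}}(dd^c\rho)^k=\int_{\{\rho=t\}}d^c\log\rho\wedge(dd^c\log\rho)^{k-1}.
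\end{equation}
Between two regular values $t'<t$, the right-hand side increases by the integral of $(dd^c\log\rho)^k\geq 0$ over $\{t'<\rho<t\}$. The left-hand side tends to $1$ as $t\to 0$. Indeed, $\{\rho<t\}$ shrinks to $x$ because $\rho\geq r_0$, and since $DF_x$ is injective, $\rho=\vert\zeta\vert^2+O(\vert\zeta\vert^3)$ in suitable holomorphic coordinates $\zeta$ centered at $x$. Thus, $(dd^c\rho)^k$ has mass at least $t^k$ on $\{\rho<t\}$.

Let $\varepsilon\leq 1$. If $t<\varepsilon^2/c$, then $\{\rho<t\}\subset B_n(x,\varepsilon)$ by \eqref{eq:dist}, and \eqref{eq:compare} gives $\int_{B_n(x,\varepsilon)}\kappa_n^k\geq (t/c)^k$. Letting $t$ increase to $\varepsilon^2/c$, we get the lower bound of Theorem~\ref{thm:balls}.

\subsubsection{The upper bound}
Given $\delta\in(0,1)$, choose $a\in(0,1]$ so small that
\begin{equation}\label{eq:a}
1-a\log L>\delta .
\end{equation}
This choice does not depend on $x$ or $n$. For $0\leq j<n$, set
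\[
v_j=\delta^j\,(1+a\log r_j), \qquad w=\frac{\delta^n}{n}\,\rho, \qquad u=\max(v_0,\ldots,v_{n-1},w).
\]
The function $v_j$ is psh only as long as $f^j(y)$ stays in the chart around $f^j(x)$. The weights are chosen so that $v_{j-1}$ overtakes $v_j$ before $f^j(y)$ leaves this chart.

\begin{lem}\label{lem:extension}
The function $u$ is continuous and psh on $U_x$. It is equal to $v_0$ near the sphere $S=\{r_0=1/L\}$.
\end{lem}

\begin{proof}
The functions $v_j$ and $w$ are continuous with values in $[-\infty,1]$, and they satisfy $v_j\leq\delta^j$ and $0\leq w\leq\delta^n$. So $u$ is continuous and, near a point $y\in U_x$, it is the maximum of those functions which take the value $u(y)$ at $y$. Let us check that each of them is psh near $y$.

Suppose $v_j(y)=u(y)$. We claim that $r_j(y)<1$, so that $v_j$ is psh near $y$. For $j=0$, this holds because $y\in U_x$. If $j\geq 1$ and $r_j(y)=1$, then $r_{j-1}(y)\geq 1/L$ by \eqref{eq:lip}, and we get the contradiction
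\[
v_{j-1}(y)\geq\delta^{j-1}(1-a\log L)>\delta^j=v_j(y).
\]

Suppose $w(y)=u(y)$. If $r_j(y)=1$ for some $j<n$, then $v_j(y)=\delta^j>w(y)$, which is absurd. So $y\in W$, and $w$ is psh near $y$.

Finally, $v_0>\delta$ near $S$ by \eqref{eq:a}, while all the other functions are $\leq\delta$.
\end{proof}

Define $\varepsilon_0\in(0,1)$ by $c\,\varepsilon_0^2=e^{-1/a}$, and let $B=B_n(x,\varepsilon)$ with $\varepsilon\leq\varepsilon_0$. By \eqref{eq:dist}, all the $v_j$ are negative on $B$. Therefore $u=w$ on $B$, and $B$ is contained in $W\cap\{r_0<1/L\}$.

Identify $U_x$ with the unit ball by means of $z_x$, and regularize $u$ by convolution. We get smooth psh functions $u_m$ on a neighborhood of $\{r_0\leq 1/L\}$. They converge to $w$ on $B$ and to $v_0$ near $S$, locally uniformly with all their derivatives. By Fatou's lemma and Stokes' formula,
\begin{equation}
\int_B(dd^cw)^k\leq\liminf_{m\to\infty}\int_{\{r_0<1/L\}}(dd^cu_m)^k=\int_S d^cv_0\wedge(dd^cv_0)^{k-1}=a^k,
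\end{equation}
the last equality being \eqref{eq:stokes} for the function $r_0=\vert z_x\vert^2$. Since $a\leq 1$, and since $\kappa_n\leq c\,n\,\delta^{-n}dd^cw$ on $B$ by \eqref{eq:compare}, the proof of Theorem~\ref{thm:balls} is complete. \qed

\subsubsection{Covering numbers}

\begin{cor}\label{cor:cov}
With the notation of Theorem~\ref{thm:balls},
\begin{equation}\label{eq:cov}
(\varepsilon/c)^{2k}\,\Cov_{2\varepsilon}(n)\;\leq\; V(n)\;\leq\;(c\,n\,\delta^{-n})^k\,\Cov_\varepsilon(n).
\end{equation}
\end{cor}

\begin{proof}
A family of disjoint balls $B_n(x_i,\varepsilon)$ has at most $(c/\varepsilon)^{2k}V(n)$ members, and if it is maximal, the balls $B_n(x_i,2\varepsilon)$ cover $X$. For the second inequality, sum the upper bound of Theorem~\ref{thm:balls} over a minimal cover.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
From now on, $C$ denotes various constants that do not depend on $n$.

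\subsubsection{Action on cohomology}

\begin{lem}\label{lem:radius}
Every holomorphic map $f\colon X\to X$ satisfies $\log\lambda(f)\leq\htop(f)$.
\end{lem}

\begin{proof}
Let $\alpha$ and $\beta$ be smooth closed forms of complementary degrees. Both $f^n$ and the identity are $1$-Lipschitz from $(X,\kappa_{n+1})$ to $(X,\kappa)$. So the pointwise norms of $(f^n)^*\alpha$ and $\beta$ for the metric $\kappa_{n+1}$ are bounded independently of $n$, and
\[
\left\vert\int_X (f^n)^*\alpha\wedge\beta\right\vert\leq C\,V(n+1).
\]
By Poincar\'e duality, $\Vert(f^n)^*\Vert\leq C\,V(n+1)$. The second inequality of \eqref{eq:cov} now gives $\log\lambda(f)\leq k\log(1/\delta)+\htop(f)$, and we let $\delta$ go to $1$.
\end{proof}

Assume now that $f$ is an automorphism with $\htop(f)=0$. By Lemma~\ref{lem:radius}, the eigenvalues of $f^*$ have modulus $\leq 1$. Their product is $\pm1$, because $f^*$ preserves the Poincar\'e pairing, so they all have modulus $1$. By the Jordan normal form, $s_j(f)+1$ is the size of the largest Jordan block of $f_j^*$, and
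\begin{equation}\label{eq:jordan}
\Vert(f^m)^*_j\Vert\leq C\,n^{s_j(f)} \quad\text{ for } 0\leq m<n .
\end{equation}
In particular, $s_j(f)$ is a non-negative integer, and $s_1(f)+1\leq b_2(X)$.

\subsubsection{Volumes of iterated graphs}\label{par:cup}
The first inequality of \eqref{eq:cov} shows that
\begin{equation}\label{eq:hpol}
\hpol(f)\leq\limsup_{n\to\infty}\frac{\log V(n)}{\log n}.
\end{equation}
Since $\kappa$ is closed, $V(n)$ is the cup product $[\kappa_n]^k$. By \eqref{eq:jordan}, the class $[\kappa_n]$ has norm at most $Cn^{s_1(f)+1}$, so that $V(n)\leq Cn^{k(s_1(f)+1)}$. Hence
\[
\hpol(f)\leq k\,(s_1(f)+1)\leq k\,b_2(X).
\]

For the remaining bound, let $M_j(n)$ be the largest norm of a product of $j$ classes $(f^{n_i})^*[\kappa]$ with $0\leq n_i<n$; the number $M_0(n)$ is constant. If $m$ is the smallest of the $n_i$, such a product can be written $(f^m)_j^*([\kappa]\cup\gamma)$, where $\gamma$ is a product of $j-1$ classes of the same type. Thus \eqref{eq:jordan} gives
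\[
M_j(n)\leq C\,n^{s_j(f)}M_{j-1}(n).
\]
Expanding $[\kappa_n]^k$ into $n^k$ terms, we obtain $V(n)\leq Cn^kM_k(n)\leq Cn^{k+s(f)}$. Therefore $\hpol(f)\leq k+s(f)$, and Theorem~\ref{thm:main} is proved. \qed

\section{Complements}\label{sec:complements}

\subsection{The Gromov--Yomdin theorem}

\begin{cor}[Gromov \cite{Gromov}, Yomdin \cite{Yomdin}]
Every holomorphic self-map $f$ of a compact K\"ahler manifold satisfies $\htop(f)=\log\lambda(f)$.
\end{cor}

\begin{proof}
One inequality is Lemma~\ref{lem:radius}. For the other, fix $\mu>\lambda(f)\geq 1$. The factorization of \S\ref{par:cup} gives $M_j(n)\leq C\max_{0\leq m<n}\mu^mM_{j-1}(n-m)$. By induction, $M_j(n)\leq C\mu^n$, so $V(n)\leq Cn^k\mu^n$. The first inequality of \eqref{eq:cov} yields $\htop(f)\leq\log\mu$.
\end{proof}

\subsection{A refined bound}
The next estimate is due to Hu and Jiang \cite[Theorem 1.1]{HJ1}, who state it for projective varieties and prove it with representations of ${\mathfrak{sl}}_2$. It also has a short direct proof. The inequality $2D\leq ks$ below is a form of the classical bound on the weight of a semi-invariant of binary forms.

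\begin{pro}\label{pro:HJ}
Under the hypotheses of Theorem~\ref{thm:main}, $V(n)\leq Cn^{k+ks_1(f)/2}$. Consequently, $\hpol(f)\leq k+ks_1(f)/2$.
\end{pro}

\begin{proof}
The characteristic polynomial of $f^*$ is monic with integer coefficients, and its roots have modulus $1$. By Kronecker's lemma, they are roots of unity. Replacing $f$ by a positive iterate $f^m$ does not change $s:=s_1(f)$, and it can decrease $V(n)$ only by a bounded factor, because $\kappa_m\leq C\kappa$. So we may assume that $f^*$ is unipotent. Then
\[
P(t_1,\ldots,t_k)=\int_X(f^{t_1})^*\kappa\wedge\cdots\wedge(f^{t_k})^*\kappa
\]
is a non-zero polynomial function on $\Z^k$, of degree $\leq s$ in each variable. If $D$ is its total degree, then $V(n)\leq Cn^{k+D}$.

Set $e=(1,\ldots,1)$. Since $f$ has degree $1$, the identity $P(t+\tau e)=P(t)$ holds for all $(t,\tau)\in\Z^k\times\Z$, hence as an identity of polynomials. It is inherited by the homogeneous part $Q$ of degree $D$ of $P$. Thus $Q(e+t)=Q(t)$, and $Q$ vanishes to order $D$ at $e$. So does
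\[
(t_1\cdots t_k)^s\,Q(1/t_1,\ldots,1/t_k),
\]
which is a non-zero polynomial of degree $ks-D$. Therefore $D\leq ks-D$, and we conclude with \eqref{eq:hpol}.
\end{proof}

Dinh, Lin, Oguiso and Zhang proved that $s_1(f)\leq 2k-2$ under the hypotheses of Theorem~\ref{thm:main} (see \cite[Theorem 1.1]{DLOZ}). As in \cite{HJ1}, their result and Proposition~\ref{pro:HJ} give $\hpol(f)\leq k^2$. For $k\leq 3$, this is Theorem~4.1 of \cite{CPR}.

\end{document}
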